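\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Ro}{\overline{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The gap between ordered and unordered Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a graph $G$ with linearly ordered vertices. Its \emph{ordered Ramsey number} $\Ro(\G)$ is defined like the Ramsey number $\R(G)$, except that the monochromatic copy has to respect the ordering. Balko, Cibulka, Kr\'al, and Kyn\v{c}l, and independently Conlon, Fox, Lee, and Sudakov, showed that $\log\Ro(\G)$ can be as large as $(\log\R(G))^{2-o(1)}$. The latter authors also proved that it is always $O(\log^3\R(G))$.

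We show that the correct exponent is $3$. There are explicit $n$-vertex ordered graphs with $\R(G)\le 4n$ and $\Ro(\G)=2^{\Theta(\log^3n/\log\log n)}$.

This follows from a lower bound $n^{\Omega(d\log n/\log(d\log n))}$ for $d$-degenerate ordered graphs, valid for $d$ up to $2^{\Omega(\sqrt{\log n})}$, which nearly meets the general upper bound $n^{O(d\log n)}$. For bipartite graphs with degrees at most $d$ on one side, we improve the upper bound so that the two exponents have the same order when $d\ge\log n$. We also extend the lower bound to any fixed number of colors, where it is nearly tight for triangle-free graphs.
\end{abstract}

\section{Introduction}

By Ramsey's theorem~\cite{ramsey}, a monochromatic copy of a given graph cannot be avoided in a large edge-colored complete graph. This remains true if both graphs have ordered vertex sets and the copy has to preserve the order. The quantitative theory of this variant was founded by Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and by Conlon, Fox, Lee, and Sudakov~\cite{cfls}; see~\cite{survey} for a survey.

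A question at the center of both papers is how much larger a Ramsey number can become when an ordering is prescribed. We answer it up to a lower-order factor in the exponent. We first fix the notation, then state the results, and then explain the idea behind them. We write $\log$ for the binary logarithm and $[n]$ for $\{1,\dots,n\}$.

\paragraph{Graphs.}
All graphs are finite and simple. A \emph{$q$-coloring} of a graph assigns a color from $[q]$ to each edge. The \emph{Ramsey number} $\R(G;q)$ is the least $N$ for which every $q$-coloring of $K_N$ has a monochromatic copy of $G$, and $\R(G)$ stands for $\R(G;2)$.

A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$, and the least such $d$ is its \emph{degeneracy}. We call a graph \emph{$d$-bounded} if it has a bipartition in which all vertices of one part have degree at most $d$. Such a graph is $d$-degenerate and triangle-free. A random coloring shows that a graph $G$ with $n$ vertices and degeneracy $d$ satisfies
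\begin{equation}\label{eq-trivial}
\R(G)\ge\max(n,2^{d/2}).
\end{equation}

\paragraph{Ordered graphs.}
An \emph{ordered graph} $\G=(G,\prec)$ consists of a graph $G$ and a linear order $\prec$ on $V(G)$. Properties such as degeneracy refer to $G$. We write $\K_N$ for the ordered complete graph on $N$ vertices, and a \emph{copy} of $\G$ in $\K_N$ is the image of $\G$ under an increasing map. The \emph{ordered Ramsey number} $\Ro(\G;q)$ is the least $N$ for which every $q$-coloring of $\K_N$ has a monochromatic copy of $\G$, and $\Ro(\G)$ stands for $\Ro(\G;2)$. Similarly, $\Ro(\G,\mathcal{H})$ is the least $N$ for which every red-blue coloring of $\K_N$ has a red copy of $\G$ or a blue copy of $\mathcal{H}$.

\subsection{Our results}

It was shown in~\cite{bckk} and~\cite{cfls} that some ordered matchings $\mathcal{M}$ on $n$ vertices satisfy
\begin{equation}\label{eq-matching}
\Ro(\mathcal{M})\ge 2^{\Omega(\log^2n/\log\log n)},
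\end{equation}
although matchings have linear Ramsey numbers. In the other direction, Conlon et al.~\cite[Theorem~3.1]{cfls} proved that every $d$-degenerate ordered graph $\G$ on $n$ vertices with at least one edge satisfies
\begin{equation}\label{eq-cfls}
\Ro(\G)\le n^{32d\log n}.
\end{equation}
Together with~\eqref{eq-trivial}, this gives their general comparison
\begin{equation}\label{eq-compare}
\Ro(\G)\le\R(G)^{O(\log^2n)}\le 2^{O(\log^3\R(G))}.
\end{equation}
As far as we know, no separation larger than~\eqref{eq-matching} has been published since. Our main result shows that~\eqref{eq-compare} is close to the truth.

\begin{theorem}\label{thm-gap}
There are a constant $c>0$ and arbitrarily large ordered graphs $\G=(G,\prec)$ on $n$ vertices such that
\[
\R(G)\le 4n\qquad\text{and}\qquad\Ro(\G)\ge 2^{c\log^3n/\log\log n}.
\]
\end{theorem}

Thus the exponent $O(\log^2n)$ in~\eqref{eq-compare} cannot be lowered by more than a factor of order $\log\log n$, and $3$ is the least number $\alpha$ such that $\log\Ro(\G)=O(\log^\alpha\R(G))$ for all ordered graphs. The graphs in Theorem~\ref{thm-gap} are disjoint unions of complete bipartite graphs, and their ordering is explicit.

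Behind Theorem~\ref{thm-gap} is the fact that the degeneracy really multiplies the exponent in~\eqref{eq-matching}.

\begin{theorem}\label{thm-degenerate}
There is a constant $c>0$ such that for every sufficiently large $n$ and every integer $d$ with $6\le d\le 2^{\sqrt{\log n}/120}$, some $d$-bounded ordered graph $\G$ on $n$ vertices satisfies
\[
\Ro(\G)\ge n^{cd\log n/\log(d\log n)}.
\]
\end{theorem}

For these graphs a loss in the denominator is unavoidable, because we can also improve~\eqref{eq-cfls}.

\begin{theorem}\label{thm-upper}
For all integers $d,n\ge2$, every $d$-bounded ordered graph $\G$ on $n$ vertices satisfies
\[
\Ro(\G)\le\Ro(\G,\K_n)\le n^{6d\lceil\log n/\log d\rceil}.
\]
\end{theorem}

\begin{corollary}\label{cor-tight}
For $\log n\le d\le 2^{\sqrt{\log n}/120}$, the largest ordered Ramsey number of a $d$-bounded ordered graph on $n$ vertices is $2^{\Theta(d\log^2n/\log d)}$.
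\end{corollary}

The graphs in Theorem~\ref{thm-gap} are $\lceil\log n\rceil$-bounded. Hence Theorem~\ref{thm-upper} shows that their ordered Ramsey numbers are $2^{\Theta(\log^3n/\log\log n)}$.

Finally, we extend the lower bounds to more colors.

\begin{theorem}\label{thm-colors}
For every integer $q\ge3$ there is $c_q>0$ such that for every sufficiently large $n$ and every integer $d$ with $6\le d\le 2^{\sqrt{\log n}/120}$, some $d$-bounded ordered graph $\G=(G,\prec)$ on $n$ vertices satisfies
\[
\log\Ro(\G;q)\ge c_q\,\frac{d\log^qn}{\log^{q-1}(d\log n)}.
\]
If $d\le(\log n)/(2q)$, then in addition $\R(G;q)\le(q+1)n$.
\end{theorem}

\paragraph{Recent work on more colors.}
Li~\cite{li} proved that almost every ordered perfect matching $\mathcal{M}$ on $n$ vertices satisfies $\log\Ro(\mathcal{M};q)=\Omega_q(\log^qn/(\log\log n)^{q-1})$. Balko and Grinerov\'a~\cite[Theorem~2]{bg} proved that $\log\Ro(\G;q)=O_q(d\log^qn)$ for every triangle-free $d$-degenerate ordered graph $\G$ on $n$ vertices. Li's result shows that their power of $\log n$ is correct, and Theorem~\ref{thm-colors} shows that the factor $d$ is needed at the same time. By~\eqref{eq-trivial} and the case $d=\lfloor(\log n)/(2q)\rfloor$, the least $\alpha$ such that $\log\Ro(\G;q)=O_q(\log^\alpha\R(G;q))$ for all triangle-free ordered graphs is $q+1$.

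\subsection{Motivation}

We describe where the factors in~\eqref{eq-cfls} come from and how a coloring can force all of them.

\paragraph{Greedy embedding.}
If a greedy search for a red copy of $\G$ fails, it finds two sets with almost only blue edges between them. Their relative size is $n^{-O(d)}$, since each of $d$ neighbors may shrink a candidate set by a polynomial factor. Repeating this $\log n$ times yields a blue $\K_n$. To approach~\eqref{eq-cfls}, a coloring has to make the cost $n^{\Omega(d)}$ recur in many rounds.

\paragraph{Product colorings.}
The proofs of~\eqref{eq-matching} use lexicographic powers of a Ramsey coloring. The vertices are the leaves of a rooted tree, and an edge gets its color at the place where the paths to its ends split. A monochromatic copy can then branch only slowly along the tree. This argument works for trees of height about $L=\log n/\log\log n$.

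\paragraph{Our coloring.}
We take a tree that is about $d$ times higher. When two paths split, they receive a color together with a hash function. Every $L$ levels we compare the hash values of the two paths. With a small probability the values collide, and then both the color and the hash function are replaced by new ones.

The hash values are short, so a single vertex usually cannot produce collisions with all its $d$ neighbors. Hence each new color is likely to appear on some edge of the copy, and a monochromatic copy has to avoid almost all collisions. However, avoiding collisions between two large sets forces the hash values on one of them to be concentrated. We find a large part of the copy on which many hash functions are concentrated at once, and the tree branches too slowly to contain such a part.

\paragraph{Sources of the method.}
Counting the nodes of the tree that contain whole intervals of the copy follows~\cite{bckk,cfls}; see also~\cite{bctt,li}. Random rectangles at many scales were used by Fox~\cite{fox} for permutation patterns, and random placements of a fixed pseudorandom graph were used by Alon and R\"odl~\cite{ar}. The passage to more colors in Section~\ref{sec-colors} adapts the method of Li~\cite{li}.

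\section{Lower bounds}

\subsection{The ordered graphs}

For integers $m,d\ge2$ we define an ordered graph $\G_{m,d}$. Its vertex set consists of $m$ consecutive intervals $U_1,\dots,U_m$, called \emph{blocks}. Each block has $d$ distinguished vertices, which form its \emph{core}. Between every two consecutive core vertices of $U_i$ we place $m-1$ further vertices, one for each $i'\in[m]\setminus\{i\}$. The vertex for $i'$ is joined to the whole core of $U_{i'}$. There are no other vertices or edges.

The underlying graph is a disjoint union of $m$ copies of $K_{d,s}$, where $s=(d-1)(m-1)$. It is $d$-bounded and has $m(d+s)\le dm^2$ vertices.

We construct colorings in which every copy of $\G_{m,d}$ contains \emph{all} the colors. For two colors this just says that no copy is monochromatic. The general case is used in Section~\ref{sec-colors}.

\begin{proposition}\label{prop-main}
Let $q\ge2$, $d\ge6$ and $L\ge1$ be integers and let $r\ge\max(d^2,q)$ be a prime. Put
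\[
w=\lfloor d/6\rfloor,\quad T=wL,\quad N=r^T,\quad\kappa=\lceil8qd\log N\rceil,\quad k=16L+\lceil8\ln d\rceil.
\]
If $m\ge r^3\kappa^{7k}$, then there is a $q$-coloring of $\K_N$ in which every copy of $\G_{m,d}$ has edges of all $q$ colors.
\end{proposition}

We keep these parameters until the end of Subsection~\ref{sub-proof}. Since $r\ge36$, we have $\kappa\ge16d\log N\ge80dT$, and therefore
\begin{equation}\label{eq-kappa}
\kappa\ge\max(64,\ k,\ T+1,\ 8w,\ 16\log N).
\end{equation}

\subsection{The coloring}

\paragraph{The tree.}
A \emph{node} is a word of length at most $T$ over the alphabet $[r]$, and its \emph{level} is its length. The prefix of $x$ of length $t$ is denoted by $x|_t$, and for a set $X$ of nodes we put $X|_t=\{x|_t:x\in X\}$. A node $x$ is \emph{below} $z$ if $z$ is a prefix of $x$, possibly $x=z$. This makes the nodes into a rooted tree. Its $N$ leaves, ordered lexicographically, are the vertices of $\K_N$. The leaves below any node form an interval.

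A \emph{pair} will always mean a set of two distinct nodes of the same level. The $w$ levels $L,2L,\dots,wL$ are called \emph{checkpoints}.

\paragraph{Collisions.}
Define a symmetric relation on $\F_r^2$ by
\[
(\alpha_1,\alpha_2)\sim(\beta_1,\beta_2)\quad\Longleftrightarrow\quad\alpha_2+\beta_2=\alpha_1\beta_1.
\]
Each element is related to exactly $r$ of the $r^2$ elements. We need a standard fact about point-line incidences (see~\cite{vinh}), and we include its short proof.

\begin{lemma}\label{lem-incidence}
If no element of $A\subseteq\F_r^2$ is related to an element of $B\subseteq\F_r^2$, then $\min(|A|,|B|)\le r^{3/2}$.
\end{lemma}

\begin{proof}
Assume that $A\neq\emptyset$, and let $\xi$ be the number of elements of $A$ related to a uniformly random $\beta\in\F_r^2$. The mean of $\xi$ is $|A|/r$. At most one $\beta$ is related to two given distinct elements, so the variance of $\xi$ is at most $|A|/r$. By Chebyshev's inequality, $|B|/r^2\le\Pr[\xi=0]\le r/|A|$.
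\end{proof}

\paragraph{Owners and colors.}
For every pair $P$, choose a color $\gamma_P\in[q]$. For every pair $P$ and every node $x$, choose a value $h_P(x)\in\F_r^2$. All these choices are uniform and mutually independent.

By induction on the level, we assign to each pair $P=\{x,y\}$ a pair $o(P)$, called its \emph{owner}. If $x$ and $y$ have the same parent, then $o(P)=P$. Otherwise let $O$ be the owner of the pair formed by their parents, and put
\[
o(P)=\begin{cases}
P&\text{if the level of $P$ is a checkpoint and $h_O(x)\sim h_O(y)$,}\\
O&\text{otherwise.}
\end{cases}
\]
So $o(P)$ always has the form $\{x|_t,y|_t\}$. The pair $P$ is \emph{fresh} if $o(P)=P$. Observe that the set of fresh pairs of level $j$ is determined by the functions $h_O$ of the pairs $O$ of level less than $j$.

The edge between leaves $x$ and $y$ receives the color $\gamma_{o(\{x,y\})}$.

\subsection{Properties of the coloring}

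We first show that the color of a fresh pair is hard to escape. Let $\mathbf{a}=(a_1,\dots,a_d)$ be an increasing $d$-tuple of leaves. Among the common prefixes of two consecutive entries $a_i,a_{i+1}$, let $\sigma(\mathbf{a})$ be a longest one, say the leftmost such. Let $\lambda(\mathbf{a})$ be its level. Since $\mathbf{a}$ is increasing, the nodes $a_1|_t,\dots,a_d|_t$ are pairwise distinct for every $t>\lambda(\mathbf{a})$.

Let $P$ be a pair of level $j$, and consider two increasing $d$-tuples, one below each node of $P$. Name them $\mathbf{a}$ and $\mathbf{b}$ so that $\lambda(\mathbf{a})\le\lambda(\mathbf{b})$, taking the left one as $\mathbf{a}$ in case of equality. We say that $P$ is \emph{stable} for the two tuples if for every leaf $y$ below $\sigma(\mathbf{b})$ there is $i\in[d]$ such that
\begin{equation}\label{eq-stable}
h_P(a_i|_t)\not\sim h_P(y|_t)\quad\text{for every checkpoint }t>j.
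\end{equation}
This event depends only on $h_P$.

\begin{lemma}\label{lem-stable}
A given pair $P$ is stable for two given tuples with probability at least $1/2$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\mathbf{b})$ and $\lambda=\lambda(\mathbf{b})$, and note that $\lambda\ge j$. We consider two events.

The first is that $h_P(a_i|_t)\sim h_P(\sigma|_t)$ for some $i\in[d]$ and some checkpoint $t$ with $j<t\le\lambda$. The nodes $a_i|_t$ and $\sigma|_t$ are distinct, so this has probability at most $dw/r\le1/6$.

The second is that there exist elements $\beta_t\in\F_r^2$, one for each checkpoint $t>\lambda$, such that every $i\in[d]$ satisfies $h_P(a_i|_t)\sim\beta_t$ for some checkpoint $t>\lambda$. There are at most $r^{2w}$ choices of the elements $\beta_t$. Since $\lambda\ge\lambda(\mathbf{a})$, the nodes $a_i|_t$ with $i\in[d]$ and $t>\lambda$ are all distinct, and their values under $h_P$ are independent. Using $w\le\sqrt r$, we bound the probability of the second event by
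\[
r^{2w}(w/r)^d\le r^{d/3-d/2}\le1/r.
\]

If~\eqref{eq-stable} fails for some leaf $y$ below $\sigma$ and all $i$, then either the first event occurs, or the second occurs with $\beta_t=h_P(y|_t)$.
\end{proof}

Given a copy of $\G_{m,d}$ in $\K_N$, call a node \emph{heavy} if the whole core of some block lies below it. Every prefix of a heavy node is heavy.

\begin{lemma}\label{lem-sparse}
With probability greater than $1/2$, the following holds for every copy of $\G_{m,d}$ that misses some color. Every nonempty set $Z$ of heavy nodes of the same level contains a node that forms a fresh pair with fewer than $\kappa$ nodes of $Z$.
\end{lemma}

\begin{proof}
Fix a color $c$, a level $j\ge1$, a set $Z$ of $K$ nodes of level $j$, and an increasing $d$-tuple of leaves below each node of $Z$. Call this configuration \emph{bad} if $Z$ contains at least $\kappa K/2$ fresh pairs, and no fresh pair $P\subseteq Z$ both has $\gamma_P=c$ and is stable for the two tuples below it.

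Condition on the functions $h_O$ of all pairs $O$ of level less than $j$. This determines the fresh pairs in $Z$, while the choices $(\gamma_P,h_P)$ for the pairs of level $j$ remain uniform and independent. By Lemma~\ref{lem-stable}, the configuration is bad with probability at most
\[
\Bigl(1-\frac1{2q}\Bigr)^{\kappa K/2}\le e^{-\kappa K/(4q)}\le N^{-2dK}.
\]
The tuples and $j$ determine $Z$, so there are at most $qTN^{dK}$ configurations for each $K$. As $q,T\le N$, some configuration is bad with probability at most $N^2\sum_{K\ge1}N^{-dK}<1/2$.

Assume that none is bad. Suppose that a copy misses the color $c$ and that a set $Z$ of heavy nodes violates the conclusion. Then $Z$ contains at least $\kappa|Z|/2$ fresh pairs. Choose a core below each node of $Z$. The resulting configuration is not bad, so some fresh pair $P\subseteq Z$ with $\gamma_P=c$ is stable for its two cores $\mathbf{a}$ and $\mathbf{b}$.

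Two consecutive vertices of $\mathbf{b}$ lie below $\sigma(\mathbf{b})$. By the definition of $\G_{m,d}$, the copy has a vertex $y$ between them that is adjacent to all of $\mathbf{a}$. This vertex also lies below $\sigma(\mathbf{b})$. Take $i$ as in~\eqref{eq-stable}. By induction on $t$, the owner of $\{a_i|_t,y|_t\}$ is $P$ for every $t\ge j$. So the edge $a_iy$ of the copy has color $c$, a contradiction.
\end{proof}

The next lemma says that many hash functions cannot be concentrated on a large set at every checkpoint.

\begin{lemma}\label{lem-hash}
With probability greater than $1/2$, the following holds for every checkpoint $J$, every set $X$ of nodes of level $J$, and all distinct pairs $P_1,\dots,P_k$. If for every checkpoint $t\le J$ at least $k/4$ indices $i$ satisfy $|h_{P_i}(X|_t)|\le r^{3/2}$, then $|X|<r^2\kappa^2$.
\end{lemma}

\begin{proof}
Put $M=r^2\kappa^2$. A \emph{test} consists of a checkpoint $J$, distinct pairs $P_1,\dots,P_k$, and sets $Z_{i,t}\subseteq\F_r^2$ for $i\in[k]$ and checkpoints $t\le J$, such that for each $t$ at least $k/4$ of the sets $Z_{i,t}$ have size at most $r^{3/2}$. There are at most $N^2$ pairs. Hence, by~\eqref{eq-kappa}, the number of tests is at most
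\[
w\,N^{2k}\,2^{r^2kw}\le2^{M/2}.
\]

Fix a test. A node $x$ at a checkpoint $t\le J$ \emph{passes} if $h_{P_i}(x)\in Z_{i,t}$ for all $i$. Different nodes pass independently, each with probability at most $(r^{-1/2})^{k/4}\le r^{-2L}$.

Consider the tree formed by the root and the nodes at the checkpoints up to $J$. In this tree, each inner node has $r^L$ children. A subtree that contains the root and $M$ other nodes can be encoded by a depth-first traversal, with $M$ steps down and $M$ steps up. So there are at most $(4r^L)^M$ such subtrees. The probability that all non-root nodes of one of them pass is at most $(4r^{-L})^M\le2^{-M}$. Thus, with probability at least $1-2^{-M/2}>1/2$, no test has such a subtree.

If $X$ satisfies the hypothesis of the lemma, then the sets $Z_{i,t}=h_{P_i}(X|_t)$ define a test that is passed by all nodes of all the sets $X|_t$. If $|X|\ge M$, then these nodes together with the root contain a subtree as above.
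\end{proof}

\subsection{Proof of Proposition~\ref{prop-main}}\label{sub-proof}

Fix a coloring for which the conclusions of Lemmas~\ref{lem-sparse} and~\ref{lem-hash} both hold. Suppose for contradiction that some copy of $\G_{m,d}$ misses a color. Lemma~\ref{lem-sparse} has two consequences.
\begin{enumerate}
\item[(a)] Every node has at most $\kappa$ heavy children, because any two of its children form a fresh pair.
\item[(b)] The fresh pairs of heavy nodes can be oriented so that every node has fewer than $\kappa$ out-neighbors. Indeed, on each level we repeatedly remove a node given by the lemma and orient its remaining fresh pairs away from it.
\end{enumerate}

We first find a checkpoint with many heavy nodes. The longest common prefix $z$ of a core is heavy, and the first and the last vertex of this core lie below different children of $z$. The cores occupy disjoint intervals, so fewer than $r$ of them give the same $z$. Hence there are at least $m/r$ heavy nodes, and some level has at least $m/(r\kappa)$ of them. Round this level down to a multiple $J$ of $L$, and let $S$ be the set of heavy nodes of level $J$. By~(a) and $k\ge L+3$,
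\begin{equation}\label{eq-S}
|S|\ge\frac{m}{r\kappa^{L+1}}\ge r^2\kappa^2\cdot\kappa^{6k}.
\end{equation}
In particular $J>0$, so $J$ is a checkpoint.

\begin{claim}\label{claim-split}
Let $X\subseteq S$ and $|X|\ge\kappa^6$. Then there are a pair $\{z,z'\}$ and sets $A,B\subseteq X$ of size at least $|X|/\kappa^6$, lying below $z$ and $z'$, respectively, such that the owner $P$ of $\{z,z'\}$ satisfies
\[
\min\bigl(|h_P(A|_t)|,|h_P(B|_t)|\bigr)\le r^{3/2}\quad\text{for every checkpoint }t\le J.
\]
\end{claim}

\begin{proof}
The \emph{weight} of a node is the fraction of $X$ that lies below it. Put $\delta=1/(16\kappa^3)$ and call a node \emph{large} if its weight is at least $\delta$. The root is large, and no node of level $J$ is large. Let $F$ be the set of nodes of positive weight that are not large but have a large parent. Each element of $X$ lies below exactly one node of $F$.

There are at most $\kappa/\delta$ large nodes, so $|F|\le\kappa^2/\delta$ by~(a). The nodes of $F$ of weight less than $\delta/(2\kappa^2)=1/(32\kappa^5)$ therefore have total weight at most $1/2$. All weights in $F$ are less than $\delta$, so at least $1/(2\delta)=8\kappa^3$ nodes of $F$ have weight at least $1/(32\kappa^5)$. Among them we find $p=8\kappa^2$ nodes $z_1,\dots,z_p$ of the same level $j$. Let $Y_a$ be the part of $X$ below $z_a$.

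Say that $x\in X$ \emph{points to} $z_b$ if some prefix of $x$ has an out-neighbor below $z_b$. By~(b), each $x$ points to at most $T\kappa\le\kappa^2$ of the nodes $z_b$. Let $f(a,b)$ be the fraction of $Y_a$ that points to $z_b$. Then $\sum_bf(a,b)\le\kappa^2$ for every $a$. So there are $a\neq b$ with
\[
f(a,b)+f(b,a)\le\frac{2\kappa^2}{p-1}\le\frac12.
\]
Let $A$ consist of the elements of $Y_a$ that do not point to $z_b$, and let $B$ consist of the elements of $Y_b$ that do not point to $z_a$. Both sets have size at least $|X|/(64\kappa^5)\ge|X|/\kappa^6$. Put $z=z_a$, $z'=z_b$ and $P=o(\{z,z'\})$.

Let $x\in A$, $y\in B$ and $j<t\le J$. The pair $\{x|_t,y|_t\}$ is not fresh, since otherwise $x$ would point to $z_b$ or $y$ would point to $z_a$. By induction on $t$, all these pairs have owner $P$. If $t$ is a checkpoint, the definition of owners then gives $h_P(x|_t)\not\sim h_P(y|_t)$. So Lemma~\ref{lem-incidence} proves the required inequality for $t>j$. For $t\le j$ it is trivial, as $A|_t$ is a single node.
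\end{proof}

We now construct random sets $S=X_0\supseteq X_1\supseteq\dots\supseteq X_k$. Given $X_{i-1}$, apply Claim~\ref{claim-split} to it, denote the resulting owner by $P_i$, and let $X_i$ be $A$ or $B$, each with probability $1/2$. By~\eqref{eq-S}, all $k$ steps can be carried out and $|X_k|\ge r^2\kappa^2$.

The pairs $P_1,\dots,P_k$ are distinct. Indeed, $X_i$ lies below one node of $P_i$, while both nodes of $P_{i+1}$ have elements of $X_i$ below them. So the level of $P_{i+1}$ is larger than that of $P_i$.

Fix a checkpoint $t\le J$. Whatever the earlier choices were, we have $|h_{P_i}(X_i|_t)|\le r^{3/2}$ with probability at least $1/2$. Thus the number of indices $i$ with this property dominates a binomial variable with parameters $k$ and $1/2$. By Hoeffding's inequality, it is less than $k/4$ with probability at most $e^{-k/8}\le1/d$. There are $w<d$ checkpoints, so for some outcome there are at least $k/4$ such indices for every checkpoint $t\le J$. Since $X_k\subseteq X_i$ for all $i$, the set $X_k$ contradicts Lemma~\ref{lem-hash}. \qed

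\subsection{Proofs of Theorems~\ref{thm-gap} and~\ref{thm-degenerate}}

It remains to choose the parameters.

\begin{corollary}\label{cor-poly}
Let $q\ge2$, let $m$ be sufficiently large in terms of $q$, and let $6\le d\le2^{\sqrt{\log m}/30}$. Then there is an integer $N$ with
\[
10^{-8}\,\frac{d\log^2m}{\log(d\log m)}\le\log N\le d\log^2m
\]
and a $q$-coloring of $\K_N$ in which every copy of $\G_{m,d}$ has edges of all $q$ colors.
\end{corollary}

\begin{proof}
Choose a prime $r$ with $m^{1/1000}\le r\le2m^{1/1000}$. Then $r\ge\max(d^2,q)$ for large $m$. Put $\Lambda=\log(d\log m)$ and $L=\lceil(\log r)/\Lambda\rceil$, and define $w,N,\kappa,k$ as in Proposition~\ref{prop-main}. Since $d/12\le w\le d$, the number $\log N=wL\log r$ lies in the stated range.

For large $m$ we have $\kappa\le9qd^2\log^2m\le2^{3\Lambda}$. Moreover,
\[
k\Lambda\le16\log r+(8\ln d+17)\Lambda\le16\log r+\Bigl(\frac8{900}+o(1)\Bigr)\log m.
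\]
Hence
\[
\log(r^3\kappa^{7k})\le3\log r+21k\Lambda\le(0.339+0.187+o(1))\log m\le\log m,
\]
and Proposition~\ref{prop-main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-degenerate}]
Apply Corollary~\ref{cor-poly} with $q=2$ and $m=\lfloor n^{1/3}\rfloor$. The ordered graph $\G_{m,d}$ has at most $dm^2\le n$ vertices, and we add isolated vertices to reach exactly $n$.
\end{proof}

For the unordered Ramsey numbers we use a standard pigeonhole estimate.

\begin{lemma}\label{lem-unordered}
If every component of an $n$-vertex graph $G$ is a subgraph of $K_{d,s}$, then $\R(G;q)\le q(n+d+2^{qd}s)$.
\end{lemma}

\begin{proof}
Take disjoint sets $A$ and $B$ of $qd$ and $q2^{qd}s$ vertices in a $q$-colored complete graph. Each vertex of $B$ is joined in a single color to some $d$ vertices of $A$. At least $s$ vertices of $B$ use the same color and the same $d$ vertices. So any $q(d+2^{qd}s)$ vertices span a monochromatic $K_{d,s}$.

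We build $q$ disjoint partial copies of $G$, one in each color. As long as none is complete, they use fewer than $qn$ vertices. The unused vertices then contain a monochromatic $K_{d,s}$, in which we embed a further component of the copy of that color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Let $d$ be large, let $m=4^d$, and let $\G=\G_{m,d}$. With $s=(d-1)(m-1)$, the number of vertices is $n=m(d+s)$, so $m\le n\le m^3$. Lemma~\ref{lem-unordered} gives $\R(G)\le2(n+d+ms)\le4n$. Since $d=(\log m)/2$, Corollary~\ref{cor-poly} gives $\log\Ro(\G)=\Omega(\log^3n/\log\log n)$.
\end{proof}

\section{Upper bound}

Here we prove Theorem~\ref{thm-upper}. As in~\cite{cfls,grr}, a failed embedding yields two sets with few red edges between them. For $d$-bounded graphs one of the two sets can be taken much larger than the other, and this imbalance saves the factor $\log d$.

\begin{lemma}\label{lem-unbalanced}
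Let $\G$ be a $d$-bounded ordered graph on $n\ge2$ vertices and let $N$ be a positive multiple of $n$. If a red-blue coloring of $\K_N$ has no red copy of $\G$, then there are disjoint sets $X$ and $Y$ with $|X|\ge N/n^3$ and $|Y|\ge N/n^{2d-1}$ such that every vertex of $X$ has fewer than $|Y|/(2n)$ red neighbors in $Y$.
\end{lemma}

\begin{proof}
Let $U\cup V$ be a bipartition of $\G$ in which the vertices of $V$ have degree at most $d$. Split $\K_N$ into $n$ intervals $I_v$ of size $N/n$, indexed by the vertices of $\G$ in their order. Choose $x_u\in I_u$ uniformly and independently for all $u\in U$.

For $v\in V$ with neighbors $u_1,\dots,u_e$, let $Y_{v,i}$ be the set of common red neighbors of $x_{u_1},\dots,x_{u_i}$ in $I_v$, and let $Y_{v,0}=I_v$. There is no red copy of $\G$, so in every outcome some $Y_{v,e}$ is empty. For such $v$ there is a first index $i$ with $|Y_{v,i}|<|Y_{v,i-1}|/(2n)$.

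There are at most $n^2$ possibilities for $(v,i)$, so one of them has this property with probability at least $1/n^2$. Fix all choices except $x_{u_i}$ so that the conditional probability is still at least $1/n^2$. This determines the set $Y=Y_{v,i-1}$, and $|Y|\ge(2n)^{-(d-1)}N/n\ge N/n^{2d-1}$. Let $X\subseteq I_{u_i}$ be the set of choices of $x_{u_i}$ for which the property holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
For an integer $t\ge0$, let $g(t)$ be the largest $s\le n$ such that every red-blue coloring of $\K_{n^{3t}}$ with no red copy of $\G$ contains a blue $\K_s$. The function $g$ is nondecreasing and $g(0)=1$.

Let $t\ge d$ and apply Lemma~\ref{lem-unbalanced} to such a coloring. The set $X$ contains a blue clique with $g(t-1)\le n$ vertices. After we remove all red neighbors of these vertices from $Y$, at least $|Y|/2\ge n^{3(t-d)}$ vertices remain. They contain a blue clique with $g(t-d)$ vertices. The union of the two cliques is blue, so
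\[
g(t)\ge\min\bigl(n,\ g(t-1)+g(t-d)\bigr).
\]
For any $t\ge0$, using this at $t+d+1,\dots,t+2d$ gives $g(t+2d)\ge\min(n,d\cdot g(t))$. Hence $g(2d\lceil\log n/\log d\rceil)=n$.
\end{proof}

\section{More colors}\label{sec-colors}

Here we prove Theorem~\ref{thm-colors}. Following Li~\cite{li}, we rule out the colors of an edge one at a time, on longer and longer scales of a lexicographic product. The difference is that one of the colors is ruled out by the coloring from Corollary~\ref{cor-poly}. Throughout this section, $q\ge3$ is fixed and $n$ is large.

\paragraph{The ordered graph.}
Put $m=\lfloor n^{1/13}\rfloor$, so that $d\le2^{\sqrt{\log m}/30}$. Let $n_0\le m^3$ be the number of vertices of $\G_{m,d}$, and put $M=m^6$. We build $\G$ on consecutive intervals $W_1,\dots,W_M$ as a vertex-disjoint union of the following pieces:
\begin{itemize}
\item for all $a<b$ in $[M]$, one edge between $W_a$ and $W_b$;
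\item for every $a\in[M-2n_0+2]$, one copy of $\G_{m,d}$ whose $i$th vertex lies in $W_{a+2(i-1)}$.
\end{itemize}
The order inside each $W_a$ is arbitrary. These pieces have at most $M^2+Mn_0\le n$ vertices, and we add isolated vertices to $W_M$ to reach exactly $n$.

Every component of $G$ is a subgraph of $K_{d,dm}$, so $G$ is $d$-bounded. If $d\le(\log n)/(2q)$, then Lemma~\ref{lem-unordered} gives $\R(G;q)\le q(n+d+dm\sqrt n)\le(q+1)n$.

\paragraph{The coloring.}
Let $\varphi$ be the $q$-coloring given by Corollary~\ref{cor-poly}, and denote its vertex set by $[B]$. Put
\[
\ell=\Bigl\lfloor\frac{\log m}{q^2\log(d\log n)}\Bigr\rfloor,\qquad D=\ell^{q-2},\qquad N=B^D,\qquad\tau=\lceil6q\log N\rceil.
\]
Since $\ell$ tends to infinity with $n$, we have
\[
\log N=\ell^{q-2}\log B=\Omega_q\Bigl(\frac{d\log^qn}{\log^{q-1}(d\log n)}\Bigr).
\]
So it suffices to color $\K_N$ with no monochromatic copy of $\G$. We also have $\log N\le d\log^qn$. Hence $\tau\le(d\log n)^{q+1}$ and $\tau^{(q-2)\ell}\le m$.

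We use the tree of words of length at most $D$ over $[B]$, with the same terminology as before. There is a labeling $\psi$ of the pairs by elements of $[q]$ such that any $\tau$ nodes of the same level span pairs with all $q$ labels. Indeed, a uniformly random labeling fails with probability at most
\[
qDN^\tau e^{-\tau(\tau-1)/(2q)}\le qDN^{-\tau}<1.
\]

Let $x$ and $y$ be leaves that first differ in position $j$, where they have letters $x_j$ and $y_j$. For $0\le i\le q-3$, let $j_i$ be the least multiple of $\ell^i$ that is at least $j$. We give the edge $xy$ any color different from the $q-1$ values
\[
\varphi(x_jy_j)\qquad\text{and}\qquad\psi(\{x|_{j_i},y|_{j_i}\}),\quad0\le i\le q-3.
\]

\begin{proof}[Proof of Theorem~\ref{thm-colors}]
Suppose that this coloring has a copy of $\G$ in color $c$. Call a node \emph{heavy} if one of the sets $W_a$ of the copy lies entirely below it.

Let $0\le i\le q-3$, and let $z$ be a node whose level $t<D$ is a multiple of $\ell^i$. Any two heavy nodes of level $t+\ell^i$ below $z$ are prefixes of the two ends of an edge of the copy. For this edge we have $j_i=t+\ell^i$, so the label of the two nodes is not $c$. Thus there are fewer than $\tau$ such heavy nodes.

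Every level can be reached from the root by at most $\ell$ steps of length $\ell^{q-3}$, followed by at most $\ell$ steps of length $\ell^{q-4}$, and so on down to length $1$. Therefore every level has at most $\tau^{(q-2)\ell}\le m$ heavy nodes. In total there are at most $(D+1)m\le m^2$ of them.

Let $z(a)$ be the longest common prefix of the vertices of $W_a$. This node is heavy. If $z(a)\ne z(a+1)$, then one of these two nodes has exactly one of $W_a$ and $W_{a+1}$ entirely below it. The sets $W_a$ below a given node have consecutive indices, so each heavy node plays this role for at most two values of $a$. Hence the sequence $z(1),\dots,z(M)$ changes its value at most $2m^2$ times. Since $M\ge2n_0(2m^2+1)$, there are $a$ and $z$ with
\[
z(a)=z(a+1)=\dots=z(a+2n_0-1)=z.
\]

In each of the corresponding sets, the first and the last vertex lie below different children of $z$. Consequently, no child of $z$ has vertices of two of the sets $W_a,W_{a+2},\dots,W_{a+2n_0-2}$ below it. These sets contain a copy of $\G_{m,d}$ with one vertex in each. The letters that follow $z$ in its vertices are thus strictly increasing, and they form a copy of $\G_{m,d}$ in $\K_B$. By the choice of $\varphi$, some edge of the latter copy has color $c$ under $\varphi$. The corresponding edge of $\G$ was then not allowed to receive the color $c$, a contradiction.
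\end{proof}

\section{Open problems}

For general graphs, a factor $\log\log n$ remains between the exponents in Theorem~\ref{thm-gap} and in~\eqref{eq-compare}. By Theorem~\ref{thm-upper}, it cannot be gained with disjoint unions of complete bipartite graphs. A positive answer to the following question would show that Theorem~\ref{thm-gap} is best possible up to the constant $c$.

\begin{problem}
Does every $d$-degenerate ordered graph $\G$ on $n$ vertices, where $2\le d\le n$, satisfy $\Ro(\G)\le n^{O(d\log n/\log d)}$?
\end{problem}

The restriction on $d$ in Theorem~\ref{thm-degenerate} comes from the union bound over the checkpoints at the end of Subsection~\ref{sub-proof}.

\begin{problem}
Does Corollary~\ref{cor-tight} extend to all $d$ with $\log n\le d\le n^{\varepsilon}$, for some $\varepsilon>0$?
\end{problem}

The bound~\eqref{eq-matching} holds for almost all orderings of a matching~\cite{cfls}. Our proof depends on the vertices of each core being close to each other, which fails in a random ordering.

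\begin{problem}
How large is the ordered Ramsey number of a uniformly random ordering of the graph $G$ from Theorem~\ref{thm-gap}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ar}
N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{survey}
M.~Balko, A survey on ordered Ramsey numbers, arXiv:2502.02155 (2025).

\bibitem{bckk}
M.~Balko, J.~Cibulka, K.~Kr\'al, and J.~Kyn\v{c}l, Ramsey numbers of ordered graphs, \emph{Electron. J. Combin.} 27(1) (2020), P1.16.

\bibitem{bg}
M.~Balko and K.~Grinerov\'a, A general upper bound on multicolor ordered Ramsey numbers, arXiv:2609.28075 (2026).

\bibitem{bctt}
R.~Bourneuf, J.~Cocquet, C.~Tang, and S.~Thomass\'e, A polynomial-time approximation algorithm for complete interval minors, in: \emph{APPROX/RANDOM 2025}, LIPIcs 353, 15:1--15:23.

\bibitem{cfls}
D.~Conlon, J.~Fox, C.~Lee, and B.~Sudakov, Ordered Ramsey numbers, \emph{J. Combin. Theory Ser. B} 122 (2017), 353--383.

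\bibitem{fox}
J.~Fox, Stanley--Wilf limits are typically exponential, arXiv:1310.8378 (2013).

\bibitem{grr}
R.~L.~Graham, V.~R\"odl, and A.~Ruci\'nski, On graphs with linear Ramsey numbers, \emph{J. Graph Theory} 35 (2000), 176--192.

\bibitem{li}
X.~Li, Multicolor Ramsey numbers of ordered matchings, arXiv:2609.08157 (2026).

\bibitem{ramsey}
F.~P.~Ramsey, On a problem of formal logic, \emph{Proc. London Math. Soc. (2)} 30 (1930), 264--286.

\bibitem{vinh}
L.~A.~Vinh, The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields, \emph{European J. Combin.} 32 (2011), 1177--1181.

\end{thebibliography}

\end{document}
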